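\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\bigskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\large\bf Time change equations and the critical dimension for\\ uniqueness of isotropic diffusions in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We consider the operator $c(\theta-x)\cdot\nabla+g(x)\Delta$ on a convex body in $\R^d$, with $g$ positive inside and zero on the boundary. Den Hollander and Swart (1998) left open whether its martingale problem is well posed for every Lipschitz $g$. We prove that this is true if and only if $d\le2$. In the plane, continuity of $g$ is enough. For $d\ge3$, uniqueness can fail at any prescribed boundary point of any convex body.

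The equilibrium is nevertheless always unique, so the associated renormalization transformation is well defined. We show that for $d\ge3$ it does not preserve the Lipschitz class: the image of a Lipschitz function need not be H\"older continuous of any order.

\section{Introduction}

Let $D\subset\R^d$ be bounded, open and convex, with closure $K$, and let $g$ be positive on $D$ and zero on $\partial D$. The equation
\begin{equation}\label{eq:sde}
dX_t=c(\theta-X_t)\,dt+\sqrt{2g(X_t)}\,dW_t,\qquad X_t\in K,
\end{equation}
with $c>0$ and $\theta\in K$, describes one component of a hierarchically interacting system in the local mean field limit. If $\nu_\theta$ is its equilibrium, block averages at the next level have diffusion function
\[
F_cg(\theta):=\int_K g\,d\nu_\theta .
\]
For $d=1$ and Lipschitz $g$, the equation is well posed by \citet{YW71}, $F_c$ is given by an explicit formula, and $F_cg$ is again Lipschitz. See \citet{DG93} and \citet{BCGH95}.

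\citet{HS98} studied the iterates of $F_c$ in arbitrary dimension and identified their universal limiting shape. Their results are partly conditional, because two questions were left open for $d\ge2$. Is the martingale problem for \eqref{eq:sde} well posed for every Lipschitz $g$? Does $F_c$ preserve the class of such $g$?

The difficulty in the first question lies at the boundary, since the theory of \citet{SV79} applies until the boundary is reached. In the ball, with $g$ a multiple of $1-|x|^2$, the law is determined by its moments, and pathwise uniqueness for large $c$ is due to \citet{Swa02}. \citet{DeB04} enlarged the range of $c$ and treated smooth domains. Other results on square root boundary degeneracy, such as \citet{ABBP02} and \citet{EM13}, prescribe the local form of the state space and the order at which the coefficients vanish. None of them covers a general Lipschitz $g$, which may be extremely small on complicated subsets of $D$.

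We answer the first question in every dimension. For $d\le2$ the martingale problem is well posed, even if $g$ is only continuous (Theorem \ref{th:plane}). For $d\ge3$ it can have two solutions from the same boundary point, and in the ball this can happen with $g\in C^{1,\beta}$, for any $\beta<1$ (Theorem \ref{th:thorn}). We answer the second question in the negative for $d\ge3$ (Theorem \ref{th:rough}). We do not decide the second question for $d=2$.

In Section \ref{sec:time} we reduce \eqref{eq:sde} to a scalar ordinary differential equation driven by a Brownian path. This is a time change equation in the sense of Chapter 6 of \citet{EK86}. We compare its minimal and maximal solutions through the difference of their potentials, and obtain uniqueness from interior points. Passing to potentials is a familiar device for degenerate parabolic equations (\citet{BC79}, \citet{Pie82}) and for stopped Markov processes (\citet{Ros71}). The proofs for this section are in Appendix \ref{sec:app}.

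In Section \ref{sec:uniq} we use this result to localize the problem at the starting point. In the plane, the paths of the two extremal solutions must intersect arbitrarily near that point, which forces their laws to agree. In higher dimensions one solution can travel along a thin thorn that the other never meets. The construction combines Lebesgue's thorn with the mechanism of the examples of \citet{WY71}, in which an isotropic diffusion coefficient vanishes at a polar point.

In Section \ref{sec:ren} we study $F_c$. A thin tube on which $g$ nearly vanishes has an effect of logarithmic size when it points at $\theta$. Its effect is polynomially small after a polynomially small displacement of $\theta$. This rules out H\"older continuity.

We will use the following notation. Brownian motion has generator $\Delta$, except in \eqref{eq:sde}. The function $g$ is extended by zero outside $K$. The open ball with center $x$ and radius $r$ is $\mathbf B(x,r)$, the segment from $x$ to $y$ is $[x,y]$, and $\|\cdot\|$ is the total variation norm. The letters $\kappa$ and $C$ denote positive constants that may change from line to line.

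\section{Time change equations}\label{sec:time}

In this section the drift is $-x$ and the state space is star shaped. The extra generality is needed later, when $\theta$ is a boundary point. We first identify two solutions that enclose all the others (Lemma \ref{le:ext}). We then give a condition under which they coincide (Theorem \ref{th:int}).

\begin{condition}\label{co:star}\hfill
\begin{itemize}
\item[(i)] $D\subset\R^d$ is bounded and open, and its closure $K$ satisfies $sK\subseteq K$ for $0\le s\le1$. Every point of $\partial D$ is the vertex of an open cone disjoint from $K$.
\item[(ii)] $g$ is continuous on $\R^d$, positive on $D$ and zero elsewhere.
\end{itemize}
\end{condition}

Set $Lf(x):=-x\cdot\nabla f(x)+g(x)\Delta f(x)$.

\begin{definition}
A {\em solution from} $x\in K$ is a continuous $K$-valued process $X$ with $X_0=x$ such that $f(X_t)-\int_0^tLf(X_s)\,ds$ is a martingale for all $f\in C^2(\R^d)$. We denote by $U$ the set of $x\in K$ from which all solutions have the same law.
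\end{definition}

Let $B$ be a Brownian motion from $x\in K$, with its usual augmented filtration $\{\mathcal F_a\}$. For each path of $B$, consider
\begin{equation}\label{eq:ode}
\frac{dA_t}{dt}=h(t,B_{A_t}),\quad A_0=0,\qquad\text{where } h(t,y):=e^{2t}g(e^{-t}y).
\end{equation}
The right hand side is continuous, and bounded on bounded time intervals. Hence there are a minimal solution $A^-$ and a maximal solution $A^+$. Every supersolution starting at $0$ lies above $A^-$, and every subsolution starting at $0$ lies below $A^+$. Maximal solutions are monotone in $h$ and in the initial value (Chapter III of \citet{Har64}). Define
\[
X^\pm_t:=e^{-t}B_{A^\pm_t}.
\]

\begin{lemma}\label{le:ext}
Assume Condition \ref{co:star}.
\begin{itemize}
\item[(i)] $A^\pm_t$ are $\{\mathcal F_a\}$-stopping times, $X^\pm$ are solutions from $x$, and
\begin{equation}\label{eq:mom}
\E|X^\pm_t|^2=e^{-2t}\big(|x|^2+2d\,\E A^\pm_t\big).
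\end{equation}
\item[(ii)] $x\in U$ if and only if $A^-=A^+$ a.s. The set $U$ is Borel.
\item[(iii)] $X^\pm$ is strong Markov for the filtration $\mathcal G^\pm_t:=\mathcal F_{A^\pm_t}$. If $s\ge0$ and $T\ge s$ is a finite stopping time of this filtration, then $X^\pm_T\in U$ a.s.\ on $\{X^\pm_s\in U\}$.
\end{itemize}
\end{lemma}

\begin{proof}
This is proved in Appendix \ref{sec:app}.
\end{proof}

\begin{theorem}\label{th:int}
Under Condition \ref{co:star}, if $[0,x]\subset D$ then $x\in U$.
\end{theorem}

\begin{proof}
This is also proved in Appendix \ref{sec:app}.
\end{proof}

We write
\[
Rf(x):=\E_x\int_0^\infty e^{-t}f(X^+_t)\,dt
\]
for the resolvent of the maximal solution. It is a Borel probability kernel on $K$.

\section{Uniqueness and nonuniqueness in a convex set}\label{sec:uniq}

We now return to \eqref{eq:sde}. We first show that solutions can branch only at time zero, and only at a boundary point (Lemma \ref{le:loc}). We then exclude this in the plane and construct it in higher dimensions.

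\begin{condition}\label{co:conv}
$D\subset\R^d$ is nonempty, bounded, open and convex, $K=\overline D$, $\theta\in K$ and $c>0$. The function $g$ belongs to
\[
\mathcal C:=\{g\in C(K):\ g>0\text{ on }D,\ g=0\text{ on }\partial D\}.
\]
\end{condition}

We denote by $\mathcal H$ the set of Lipschitz functions in $\mathcal C$.

\begin{remark}\label{re:norm}
A translation and a linear change of time reduce \eqref{eq:sde} to the case $\theta=0$, $c=1$, with $g/c$ in place of $g$. Condition \ref{co:star} then holds. Unless stated otherwise, we make this reduction in the proofs.
\end{remark}

\begin{lemma}\label{le:loc}
Assume Condition \ref{co:conv}, with $\theta=0$ and $c=1$.
\begin{itemize}
\item[(i)] If $[0,x]\subset\partial D$ or $x\in D$, then $x\in U$.
\item[(ii)] From any other $x\in K$, every solution visits $D$ at arbitrarily small times.
\item[(iii)] For every solution $X$ and every $t>0$, $X_t\in U$ a.s. For $X^\pm$ the same holds at every finite, strictly positive stopping time.
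\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose $[0,x]\subset\partial D$. A supporting hyperplane at $x/2$ gives a linear form $l\ne0$ with $l\ge0$ on $K$ and $l(x)=0$. The process $l(B)$ takes negative values at arbitrarily small times. Since $B_a\in e^tK$ for $a\le A_t^+$, it follows that $A^+\equiv0$.

Let $x\in D$. If $0\in D$, Theorem \ref{th:int} applies. If $0\in\partial D$, take $0<r<|x|$ and set
\[
D':=D\cup\mathbf B(0,r),\qquad g'(y):=g(y)+(r-|y|)_+.
\]
These satisfy Condition \ref{co:star}. To see the cone condition, let $y\in\partial D'$ and choose a unit vector $n$ with $n\cdot(z-y)\le0$ for all $z\in K$. Then $n\cdot y\ge0$, so $\{y+v:\,n\cdot v>0,\ y\cdot v>0\}$ is nonempty, and it misses $\overline{D'}$.

Since $[0,x]\subset D'$, equation \eqref{eq:ode} for $g'$ has a unique solution a.s. A solution for $g$, stopped when $|X|$ reaches $r$, can be continued as a solution for $g'$. Hence $A^-$ and $A^+$ agree up to that time. Letting $r\downarrow0$, they agree until $X$ reaches $0$. After that both are constant, by the first paragraph.

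(ii) By convexity, $sx\in D$ for $0<s<1$. A path that stays in $\partial D$ during $[0,t]$ has no martingale part there. It therefore equals $e^{-s}x$, which is in $D$ for $s>0$, a contradiction.

(iii) By (i), (ii) and continuity, every solution is in $U$ either at time $0$ or at arbitrarily small rational times $s$. Its conditional law after such a time is that of the maximal solution. Now apply Lemma \ref{le:ext} (iii).
\end{proof}

\begin{theorem}\label{th:plane}
Let $d\le2$. Under Condition \ref{co:conv}, the martingale problem for $c(\theta-x)\cdot\nabla+g\Delta$ has exactly one solution in law from every point of $K$.
\end{theorem}

\begin{proof}
Existence is Lemma \ref{le:ext} (i). Suppose that $x\notin U$. By Lemma \ref{le:loc}, $x\in\partial D$, $x\neq0$ and $sx\in D$ for $0<s<1$. By convexity, $sx\notin K$ for $s>1$. Moreover $A^-_t>0$ for all $t>0$. Applying Lemma \ref{le:loc} (iii) to the first visit to $x$ after a fixed positive time, we see that a.s.\ $X^+$ never returns to $x$.

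Let $f(y):=|y|^2$, $u:=Rf$ and
\[
u^\pm:=\E_x\int_0^\infty e^{-t}f(X^\pm_t)\,dt .
\]
By \eqref{eq:mom} and Lemma \ref{le:ext} (ii), $u^-<u^+$. Lemma \ref{le:loc} (iii) and the strong Markov property give, for both signs,
\[
u(X^\pm_T)=\E\Big[\int_0^\infty e^{-s}f(X^\pm_{T+s})\,ds\,\Big|\,\mathcal G^\pm_T\Big]
\]
at every finite, strictly positive stopping time $T$. Let $M^\pm$ be the right continuous martingale with terminal value $\int_0^\infty e^{-s}f(X_s^\pm)\,ds$. The process $u(X^\pm)$ is optional. By the section theorem, a.s.
\[
u(X^\pm_t)=e^t\Big(M^\pm_t-\int_0^te^{-s}f(X^\pm_s)\,ds\Big)\qquad\text{for all }t>0.
\]
The $\sigma$-algebra $\mathcal G^\pm_0=\mathcal F_0$ is trivial, so
\begin{equation}\label{eq:germ}
\lim_{t\downarrow0}u(X^\pm_t)=u^\pm\quad\text{a.s.}
\end{equation}
We will contradict \eqref{eq:germ} by finding arbitrarily small $s,s'>0$ with $X^+_s=X^-_{s'}$. For $d=1$ this follows from the intermediate value theorem.

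For $d=2$, use polar coordinates $(\varphi,r)$ about $0$, with $\varphi(x)=0$. For small $\varphi_2>0$, let $a_2$ be the first time at which $\varphi(B)=\varphi_2$. Then $a_2\downarrow0$ as $\varphi_2\downarrow0$, and we take $\varphi_2$ so small that $B$ stays in $\mathbf B(x,|x|/2)$ up to time $a_2$. Let $\varphi_1<0$ be the minimum of $\varphi(B)$ on $[0,a_2]$, attained at $a_1$. Let $t^\pm_i$ be the first time at which $A^\pm=a_i$. Then
\[
0<t_1^+<t_2^+\le t_2^-,\qquad t_2^-\to0\ \text{ as }\varphi_2\downarrow0.
\]
Since $\varphi(X_t^\pm)=\varphi(B_{A^\pm_t})$, the path $X^\pm[0,t_2^\pm]$ lies in the sector $\{\varphi_1\le\varphi\le\varphi_2\}$.

The curve $\gamma:=X^+[t_1^+,t_2^+]$ joins the two sides of this sector. It must therefore meet the following curve, which joins infinity to the origin inside the sector: first the ray $\{sx:s\ge1\}$, then $X^-[0,t_2^-]$, then the segment from $X^-_{t_2^-}$ to $0$.

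The curve $\gamma$ misses the ray, because it lies in $K$ and avoids $x$. It meets $\{\varphi=\varphi_2\}$ only at $e^{-t_2^+}B_{a_2}$. Since $t_2^+\le t_2^-$, this point belongs to the last segment only if it equals $X^-_{t_2^-}$. In every case $\gamma$ meets $X^-(0,t_2^-]$, as required.
\end{proof}

\begin{theorem}\label{th:thorn}
Let $d\ge3$, let $D$ be as in Condition \ref{co:conv}, and let $\theta\in D$ and $x_0\in\partial D$. There is $g\in\mathcal H$ such that, for every $c>0$, the martingale problem for $c(\theta-x)\cdot\nabla+g\Delta$ has two solutions from $x_0$ with different laws. If $D$ is a ball and $\beta\in(0,1)$, one can take $g\in C^{1,\beta}(K)$.
\end{theorem}

\begin{proof}
Take $\theta=0$. Let $\rho(y)$ be the distance from $y$ to the line $\R x_0$, and let $s(y):=|y-x_0|$. Let $\psi\in\mathcal H$ be comparable to $\dist(\cdot,\partial D)$. For $p\in[1,2)$, set
\[
g(y):=\psi(y)\Big[\big(\rho(y)-e^{-1/s(y)}\big)_+^p+e^{-1/s(y)^2}\Big].
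\]
Then $g\in\mathcal H$. In a ball, a quadratic $\psi$ and $p=1+\beta$ give $g\in C^{1,\beta}(K)$, because the Hessian of $\rho$ is bounded by $C/\rho$. The argument below applies to every positive multiple of $g$, so we take $c=1$.

Let $\eta:=(2-p)/8$ and start $B$ at $x_0$. Almost surely, for all small $a>0$,
\begin{equation}\label{eq:path}
|B_a-x_0|\le a^{1/3},\qquad \rho(B_a)\ge\exp(-a^{-\eta/2}),\qquad
\int_0^a\frac{db}{b^{\eta}\rho(B_b)^p}\le a^{2\eta}.
\end{equation}
The first bound is standard. For the others, note that $\rho(B)$ dominates the modulus of a planar Brownian motion started at $0$. During $[2^{-n-1},2^{-n}]$ that modulus falls below $\exp(-2^{n\eta/2})$ with probability $O(2^{-n\eta/2})$. The integral has mean $O(a^{3\eta})$. Both bounds now follow from the Borel--Cantelli lemma along $a=2^{-n}$.

We first bound $A^-$ from above. Let $\widehat A_t:=\exp(-t^{-3/2})$ and $y:=e^{-t}B_{\widehat A_t}$. For small $t$, $s(y)$ is comparable to $t$ and
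\[
\rho(y)\le\widehat A_t^{\,1/3}\le e^{-1/s(y)}.
\]
Thus $h(t,B_{\widehat A_t})\le Ce^{-\kappa/t^2}\le d\widehat A_t/dt$. So $\widehat A$ is a supersolution near $0$, and
\begin{equation}\label{eq:slow}
A^-_t\le\exp(-t^{-3/2})\qquad\text{for small }t.
\end{equation}

Next we bound $A^+$ from below. For a constant $C_0$ to be chosen, let
\[
T(a):=a^\eta+C_0\int_0^a\frac{db}{b^{\eta}\rho(B_b)^p},\qquad t:=T(a),\qquad y:=e^{-t}B_a.
\]
For small $a$, \eqref{eq:path} gives $a^\eta\le t\le2a^\eta$ and $|y-e^{-t}x_0|=o(t)$. Since $0\in D$, convexity gives $\dist(e^{-t}x_0,\partial D)\ge\kappa t$. Hence $y\in D$ and $\psi(y)\ge\kappa a^\eta$. Also
\[
e^{-1/s(y)}\le\exp(-\kappa a^{-\eta})\le\rho(y)/2 .
\]
It follows that $h(T(a),B_a)\ge\kappa_0a^\eta\rho(B_a)^p$ for small $a$, with $\kappa_0$ independent of $C_0$. Choose $C_0:=1/\kappa_0$. Then $T'(a)\ge1/h(T(a),B_a)$, so the inverse of $T$ is a subsolution near $0$. Consequently $A^+_t\ge(t/2)^{1/\eta}$ for small $t$.

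Together with \eqref{eq:slow}, this gives $A^-\ne A^+$ a.s. Lemma \ref{le:ext} (ii) completes the proof.
\end{proof}

\section{The renormalization transformation}\label{sec:ren}

We first check that $F_c$ is well defined in spite of Theorem \ref{th:thorn} (Proposition \ref{pr:eq}). We then compare two coefficients that differ only on a tube of width $w$. Lemma \ref{le:off} bounds the effect from above when the tube does not point at $\theta$. Lemma \ref{le:on} bounds it from below when it does. An iteration of the two bounds gives Theorem \ref{th:rough}.

An {\em equilibrium} is a probability measure $\nu$ on $K$ with
\[
\int\big(c(\theta-x)\cdot\nabla f+g\Delta f\big)\,d\nu=0\qquad\text{for all }f\in C^2(\R^d).
\]
Equivalently, it is the marginal law of a stationary solution (Theorem 4.9.17 of \citet{EK86}).

\begin{proposition}\label{pr:eq}
Under Condition \ref{co:conv} there is exactly one equilibrium $\nu$. It depends weakly continuously on $(g,\theta)\in\mathcal C\times K$, with the uniform norm on $\mathcal C$.

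If $\theta\in D$ and $c=1$, and $R$ is the corresponding resolvent, then every probability measure $\mu$ on $K$ satisfies
\begin{equation}\label{eq:doeb}
\|\mu-\nu\|\le C\|\mu R-\mu\|.
\end{equation}
Here $C$ depends only on $d$, the diameter of $K$, a radius $r$ with $\mathbf B(\theta,3r)\subset D$, and positive upper and lower bounds for $g$ on that ball.
\end{proposition}

\begin{proof}
Weak limit points of the time averages of the marginal laws of a solution are equilibria. Every equilibrium has mean $\theta$, and taking $f(x)=|x-\theta|^2$ gives
\begin{equation}\label{eq:var}
\int g\,d\nu=\frac cd\int|x-\theta|^2\,\nu(dx).
\end{equation}
If $\theta\in\partial D$, then $\nu$ is carried by a supporting hyperplane at $\theta$. So $g=0$ $\nu$-a.e., and $\nu=\delta_\theta$.

Let $\theta=0\in D$ and $c=1$. On $\{|x|\ge r\}$, the function $f(x):=\int_r^{|x|}s^{1-d}ds$ satisfies $Lf=-|x|^{2-d}$. Hence the mean time to reach $\{|x|\le r\}$ is bounded, uniformly in the starting point. On $\mathbf B(0,2r)$, the operator $g^{-1}(L-1)$ is the Laplacian plus bounded lower order terms. Its Green function is therefore bounded below on $\{|x|\le r\}^2$. It follows that
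\begin{equation}\label{eq:minor}
R(x,dy)\ge\kappa\,\mathbf 1_{\mathbf B(0,r)}(y)\,dy\qquad\text{for all }x\in K.
\end{equation}
Thus $R$ strictly contracts the total variation distance between probability measures. By Lemma \ref{le:loc} (iii), every equilibrium is carried by $U$, and so is invariant for $R$. This proves uniqueness and \eqref{eq:doeb}. Continuity follows from uniqueness, because the defining identity passes to weak limits.
\end{proof}

\begin{remark}\label{re:ces}
By Proposition \ref{pr:eq} and \eqref{eq:minor}, $F_c$ maps $\mathcal C$ into itself. Also $F_cg=cF_1(g/c)$, and we write $F:=F_1$. If $\mu_t$ is the average over $[0,t]$ of the marginal laws of $X^+$, then $\|\mu_tR-\mu_t\|\le2/t$. So $\mu_t\to\nu$ in total variation when $\theta\in D$.
\end{remark}

For the next three lemmas, let $d\ge3$, $c=1$, $0\in D$ and $g_0\in\mathcal H$. Let $\ell$ be the diameter of $K$. Fix $z\in D\setminus\{0\}$, a linear subspace $\Pi\ni z$ of codimension $2$, and a closed ball $\Gamma$ of $\Pi$, centered at $z$, with $\Gamma\subset D\setminus\{0\}$. Write $y^\perp$ for the projection of $y$ on $\Pi^\perp$, and set
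\[
\rho(y):=|y^\perp|,\qquad\delta(y):=\dist(y,\Gamma)\ge\rho(y).
\]
Fix $r_1>0$ such that $N:=\{\delta\le r_1\}\subset D\setminus\{0\}$. For $\Lambda\ge2$ and $0<\varepsilon\le w$, define
\begin{equation}\label{eq:g12}
g_1:=g_0\wedge\Lambda\big[\varepsilon\vee\big((2\delta-w)\wedge\delta\big)\big],\qquad
g_2:=g_0\wedge\Lambda\,[w\vee\delta].
\end{equation}
Both belong to $\mathcal H$, and $g_1\le g_2$. They agree outside the tube $S:=\{\delta\le w\}$, and $g_1\le\Lambda\varepsilon$ on $\{\delta\le w/2\}$. Finally, fix a unit vector $n\in\Pi^\perp$ and let
\[
\theta_w:=w^{1/8}n.
\]
The index $i=1,2$ on $L$, $R$, $\nu$, $h$, $A$ and $X$ refers to $g_i$ and its maximal solution. We always take $w$ small enough. Constants may depend on $g_0$, $\Gamma$, $N$ and $\Lambda$, but not on $w$ or $\varepsilon$. Constants written $C_d$ depend only on $d$.

\begin{lemma}\label{le:grad}
There is $\Lambda_0=\Lambda_0(d,\ell)\ge2$ with the following property. Let $\Lambda\ge\Lambda_0$ and $\theta=\theta_w$. If $f$ is continuous with $|f|\le1$, then $u:=R_2f$ satisfies $|g_2\Delta u|\le Cw^{-1/2}$ a.e.\ on $S$.
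\end{lemma}

\begin{proof}
By interior elliptic theory (Chapter 9 of \citet{GT83}), $u\in W^{2,p}_{\rm loc}(D)$ for all $p<\infty$, and $u-L_2u=f$. In particular
\[
H:=\sup_{y\ne y'\in N}\frac{|u(y)-u(y')|}{|y-y'|^{1/2}}<\infty .
\]
We claim that $H\le C$.

After the time change by $\int g_2(X^2_t)\,dt$, the process started at $y\in N$ solves
\[
Z_a=y+\beta_a+\int_0^a\frac{\theta_w-Z_b}{g_2(Z_b)}\,db
\]
up to its exit time $\zeta$ from $N$, where $\beta$ is a Brownian motion from $0$. The drift is Lipschitz on $N$, so $\beta$ may be prescribed. The elapsed original time is $\sigma_a:=\int_0^{a\wedge\zeta}db/g_2(Z_b)$. The function $\rho$ is convex and $1$-Lipschitz, with $\Delta\rho=1/\rho$. It\^o's formula, applied to $\sqrt{\rho^2+\epsilon}$ with $\epsilon\downarrow0$, gives
\[
\E\int_0^{a\wedge\zeta}\frac{db}{\rho(Z_b)}\le C_d\sqrt a+2\ell\,\E\sigma_a .
\]
On $N$ we have $1/g_2\le1/(\Lambda\rho)+C$. For $\Lambda\ge4\ell$ it follows that
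\begin{equation}\label{eq:sig}
\E\sigma_a\le C_d\sqrt a/\Lambda+Ca.
\end{equation}

Let $\delta(y)\le r_1/2$ and $q:=|y-y'|\le q_0$, where $q_0\le r_1/8$ will be chosen below. Drive $Z$ and $Z'$, started at $y$ and $y'$, so that $y+\beta$ and $y'+\beta'$ are mirror coupled until they meet and agree afterwards. Take $a=k^2q^2$. At time $a$, the distance between these two Brownian motions has mean $q$, and it is nonzero with probability at most $1/k$. By the Cauchy--Schwarz inequality and \eqref{eq:sig},
\[
\E\big[|Z_a-Z'_a|^{1/2};\ \zeta\wedge\zeta'>a\big]\le
\big(k^{-1/2}+C_d(\ell k/\Lambda)^{1/2}\big)q^{1/2}+Ckq .
\]
Choose $k$, then $\Lambda_0$, then $q_0$, so that the right hand side is at most $q^{1/2}/2$. By \eqref{eq:sig} and Markov's inequality, $\P(\zeta\wedge\zeta'\le a)\le Cq$. Also $|u(y)-\E u(Z_{a\wedge\zeta})|\le2\E\sigma_a\le Cq$, and likewise for $y'$. Hence
\[
|u(y)-u(y')|\le\tfrac12Hq^{1/2}+Cq .
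\]
For all other pairs in $N$, the quotient defining $H$ is at most $C$. Indeed, either $|y-y'|>q_0$, or $[y,y']$ lies in $N\cap\{\delta\ge r_1/4\}$, where the interior gradient estimate is uniform in $w$. Thus $H\le H/2+C$, which proves the claim.

On a ball of radius $w$ centered in $S$, we have $\Lambda w\le g_2\le2\Lambda w$, and the oscillation of $u$ is at most $Cw^{1/2}$. Rescale this ball to unit size and divide the equation by the coefficient of the Laplacian. The drift is then bounded and the right hand side is $O(w)$. The interior gradient estimate gives $|\nabla u|\le Cw^{-1/2}$ on $S$. The assertion follows from the equation.
\end{proof}

\begin{lemma}\label{le:off}
If $\Lambda\ge\Lambda_0$, then $|Fg_2(\theta_w)-Fg_1(\theta_w)|\le Cw^{1/8}$ for all $\varepsilon\in(0,w]$.
\end{lemma}

\begin{proof}
Take $\theta=\theta_w$ and start $X^1$ in $D\setminus N$. Let $\mu_t$ be the average of its marginal laws over $[0,t]$. Call a {\em passage} an interval that begins on entering $S$ and ends at the next exit from $N$. The coefficients are uniformly bounded, so the mean number of passages begun by time $t\ge1$ is at most $Ct$.

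We first estimate $\mu_t(S)$. On the plane $\Pi^\perp$, let $\chi(v):=(1+|v+3n|^2)^{1/8}$. Then
\[
\Delta\chi\ge\kappa(1+|v|)^{-7/4},\qquad|\nabla\chi|\le C(1+|v|)^{-3/4},\qquad
n\cdot\nabla\chi\ge\kappa\ \text{ for }|v|\le1 .
\]
Set $v:=y^\perp/w$ and $\phi(y):=w\chi(v)$. On $K$, both $\phi$ and $|y^\perp\cdot\nabla\chi(v)|$ are at most $Cw^{3/4}$, and
\[
L_1\phi=w^{1/8}\,n\cdot\nabla\chi-y^\perp\cdot\nabla\chi+w^{-1}g_1\Delta\chi .
\]
On $N\cap\{|v|\ge1\}$ we have $g_1\ge\kappa w|v|$, so the last term dominates the absolute value of the first. Since $S\subset\{|v|\le1\}$,
\[
L_1\phi\ge\kappa w^{1/8}\mathbf 1_S-Cw^{3/4}\qquad\text{on }N.
\]
Apply Dynkin's formula on each passage and sum. For $t\ge1$ this gives
\begin{equation}\label{eq:occ}
\mu_t(S)\le Cw^{5/8}.
\end{equation}

Now let $u=R_2f$ be as in Lemma \ref{le:grad}. The process
\[
u(X^1_t)-\int_0^t\big[u-f+\mathbf 1_S\,(g_1-g_2)\Delta u\big](X^1_s)\,ds
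\]
is a martingale. During a passage this follows from It\^o's formula for $W^{2,p}$ functions. Between passages, $X^1$ starts in $D$ and moves where $g_1=g_2$. By Lemma \ref{le:loc} (i), its time change then agrees with the one for $g_2$ until $S$ is reached, and the resolvent identity for $g_2$ applies.

Since $|g_1-g_2|\le g_2$, Lemma \ref{le:grad} and \eqref{eq:occ} give
\[
\Big|\int(R_2f-f)\,d\mu_t\Big|\le\frac2t+Cw^{1/8}.
\]
Letting $t\to\infty$ yields $\|\nu_1R_2-\nu_1\|\le Cw^{1/8}$. The constant in \eqref{eq:doeb} is uniform in $w$, because $g_2$ does not depend on $w$ near $0$. Hence $\|\nu_1-\nu_2\|\le Cw^{1/8}$, and \eqref{eq:var} concludes the proof.
\end{proof}

\begin{lemma}\label{le:on}
For each small $w$ there is $\varepsilon\in(0,w]$ with $Fg_2(0)-Fg_1(0)\ge\kappa/|\log w|$.
\end{lemma}

\begin{proof}
Take $\theta=0$. Choose $t_0,r_2>0$ so that, whenever $0\le t\le t_0$ and $|y-z|\le r_2$, the point $e^{-t}y$ is in $N$ and its projection on $\Pi$ is in $\Gamma$. For such $(t,y)$ we have $\delta(e^{-t}y)=e^{-t}\rho(y)$, and so
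\begin{equation}\label{eq:hh}
h_2(t,y)\ge\kappa_1\rho(y),\qquad h_1(t,y)\le C\varepsilon\ \text{ if }\rho(y)\le w/2 .
\end{equation}
Let $J_\varepsilon(y):=\E_y[A^2_{t_0}-A^1_{t_0}]\ge0$, where both equations are driven by the same $B$. For small $r>0$, set
\[
O:=\{y:\ |y-z|<2r,\ r/2<\rho(y)<r\}.
\]
We claim that, for a suitable fixed $r$,
\begin{equation}\label{eq:J}
\liminf_{\varepsilon\downarrow0}J_\varepsilon(y)\ge\kappa/|\log w|\qquad\text{for }y\in O.
\end{equation}

Start $B$ at $y\in O$, with $w<r$. Let $\tau$ be the first time at which $\rho(B)\in\{w/4,2r\}$, and let $E:=\{\rho(B_\tau)=w/4\}$. As $B^\perp$ is a planar Brownian motion,
\[
\P_y(E)=\pi(\rho(y)),\qquad\pi(s):=\frac{\log(2r/s)}{\log(8r/w)}.
\]
By the Markov property and Brownian scaling,
\[
\E_y\Big[\int_0^\tau\frac{da}{\rho(B_a)};\,E\Big]
=\E_y\int_0^\tau\frac{\pi(\rho(B_a))}{\rho(B_a)}\,da\le\frac{C_d\,r}{\log(8r/w)}\le C_d\,r\,\P_y(E).
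\]
The integral of $1/\rho(B)$ over the next $r^2$ units of time has conditional mean at most $C_dr$. Moreover $\tau\le2r\int_0^\tau da/\rho(B_a)$, and the component of $B$ along $\Pi$ is independent of $B^\perp$. Hence
\[
\E_y\Big[\int_0^{\tau+r^2}\frac{da}{\rho(B_a)}+\sup_{a\le\tau+r^2}|B_a-z|\ \Big|\ E\Big]\le C_d\,r .
\]
Fix $r$ so small that, with conditional probability at least $1/2$, the integral is less than $\kappa_1t_0$ and the supremum is less than $r_2$. On this event, the first bound in \eqref{eq:hh} gives $A^2_{t_0}\ge\tau+r^2$. The second gives $\limsup_{\varepsilon\downarrow0}A^1_{t_0}\le\tau$, because $\rho(B)<w/2$ on an interval following $\tau$. Fatou's lemma now yields \eqref{eq:J}.

Next, start both equations at a common point of $D$. Since $A^1_t\le A^2_t$, the value $A^1_{t+t_0}$ is at most that of the maximal solution for $g_1$ which equals $A^2_t$ at time $t$. By the restart formula \eqref{eq:restart} and by \eqref{eq:mom},
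\[
\E|X^2_{t+t_0}|^2-\E|X^1_{t+t_0}|^2\ge2d\,e^{-2t_0}\,\E J_\varepsilon(X^2_t).
\]
Averaging over $t$, and using Remark \ref{re:ces} and \eqref{eq:var}, we obtain
\[
Fg_2(0)-Fg_1(0)\ge2e^{-2t_0}\int J_\varepsilon\,d\nu_2 .
\]

Finally, $\nu_2(O)\ge\kappa$. Indeed, $\nu_2=\nu_2R_2$ dominates a fixed multiple of Lebesgue measure near $0$, by \eqref{eq:minor}. From there, $O$ can be reached inside a fixed connected open set with closure in $D\setminus\Gamma$, on which $g_2$ is positive and independent of $w$. The lemma follows from \eqref{eq:J} and Fatou's lemma.
\end{proof}

\begin{theorem}\label{th:rough}
Let $d\ge3$, let $D$ be as in Condition \ref{co:conv}, and let $\theta\in D$ and $c>0$. There are $g\in\mathcal H$ and points $\theta_k\ne\theta$, with $\theta_k\to\theta$, such that
\[
|F_cg(\theta_k)-F_cg(\theta)|\ge\frac{c}{(\log|\theta_k-\theta|)^2}\qquad\text{for all }k.
\]
In particular $F_cg$ is not H\"older continuous of any order at $\theta$, and $F_c$ does not map $\mathcal H$ into itself.
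\end{theorem}

\begin{proof}
Take $\theta=0$, $c=1$ and $\Lambda=\Lambda_0$. Starting from $g^{(0)}:=\dist(\cdot,\partial D)$, we construct a decreasing sequence $g^{(k)}\in\mathcal H$ with Lipschitz constants at most $2\Lambda$. At the same time we choose numbers $\eta_k\downarrow0$, with $\eta_1=1$.

Given $g^{(k-1)}$ and $\eta_k$, take $g_0:=g^{(k-1)}$ and choose $\Gamma\subset\{\dist(\cdot,\partial D)\le\eta_k\}$. By Lemmas \ref{le:off} and \ref{le:on}, for small $w$ and a suitable $\varepsilon$,
\[
\big(Fg_2(0)-Fg_2(\theta_w)\big)-\big(Fg_1(0)-Fg_1(\theta_w)\big)\ge\frac{\kappa}{|\log w|}-Cw^{1/8}.
\]
Take $w\le\eta_k$ so small that $|\theta_w|\le1/(k+1)$ and the right hand side exceeds $4/(\log|\theta_w|)^2$. Set $\theta_k:=\theta_w$. One of $g_1$, $g_2$, which we call $g^{(k)}$, then satisfies
\begin{equation}\label{eq:step}
|Fg^{(k)}(\theta_k)-Fg^{(k)}(0)|\ge\frac2{(\log|\theta_k|)^2}.
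\end{equation}

By \eqref{eq:g12}, $g^{(k)}$ can differ from $g^{(k-1)}$ only where $\delta\le w$ or $\Lambda\delta<g^{(k-1)}\le\eta_k+\delta$. In both cases $\delta\le\eta_k$, so the change is confined to $\{\dist(\cdot,\partial D)\le2\eta_k\}$.

By Proposition \ref{pr:eq}, we can choose $\eta_{k+1}\le\eta_k/2$ with the following property: every function in $\mathcal C$ within uniform distance $2\eta_{k+1}$ of $g^{(k)}$ satisfies \eqref{eq:step} with $1$ in place of $2$.

The sequence $g^{(k)}$ is eventually constant on each compact subset of $D$. Its limit $g$ is therefore positive on $D$, and belongs to $\mathcal H$. Furthermore, $g$ differs from $g^{(k)}$ only where both are at most $2\eta_{k+1}$. Hence $g$ satisfies the required inequality for every $k$.
\end{proof}

\appendix
\section{Proofs of Section \ref{sec:time}}\label{sec:app}

\noindent{\bf Proof of Lemma \ref{le:ext}}

(i) Limits of solutions of \eqref{eq:ode} along convergent paths are solutions. So $A^+_t$ is an upper semicontinuous function of the path $B$, and $A^-_t$ is lower semicontinuous. In particular both are Borel. The event $\{A^+_t<a\}$ says that every solution stays below $a$ up to time $t$. The event $\{A^-_t<a\}$ says that some solution does. Both depend only on $B$ restricted to $[0,a]$, so $A^\pm_t$ are bounded stopping times.

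Every solution $A$ satisfies $B_{A_t}\in e^tK$. If this failed at time $t$, let $s<t$ be the last time at which it held. Then $A$ would be constant on $[s,t]$, and $B_{A_t}\in e^sK\subseteq e^tK$, a contradiction. Thus $X^\pm$ is $K$-valued.

By optional sampling, $B_{A^\pm}$ is a continuous martingale with bracket matrix $2A^\pm I$. It\^o's formula gives the martingale problem and \eqref{eq:mom}.

(ii) Let $X$ be any solution from $x$. Then $e^tX_t$ is a continuous martingale with bracket matrix $2A_tI$, where
\[
A_t:=\int_0^te^{2s}g(X_s)\,ds.
\]
By the Dambis--Dubins--Schwarz theorem with a common clock, $e^tX_t=B_{A_t}$ for a Brownian motion $B$ on an extension of the probability space. Then $A$ solves \eqref{eq:ode}, so $A^-\le A\le A^+$. If $A^-=A^+$ a.s., the law of $X$ is determined. Otherwise \eqref{eq:mom} shows that $X^-$ and $X^+$ have different laws. Hence $U$ is the set of $x$ with $\E_x[A^+_t-A^-_t]=0$ for all rational $t$, which is Borel.

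(iii) Let $A=A^\pm$, and let $T$ be a finite stopping time of the corresponding filtration. Set
\begin{equation}\label{eq:restart}
\widetilde B_a:=e^{-T}B_{A_T+e^{2T}a},\qquad\widetilde A_t:=e^{-2T}(A_{T+t}-A_T).
\end{equation}
Given $\mathcal F_{A_T}$, the process $\widetilde B$ is a Brownian motion from $X^\pm_T$. The second formula is an order preserving bijection between the continuations of $A|_{[0,T]}$ and the solutions of \eqref{eq:ode} for $\widetilde B$. So $\widetilde A$ is the corresponding extremal solution for $\widetilde B$. This is the strong Markov property.

On $\{X^\pm_s\in U\}$, the continuation from time $s$ is a.s.\ unique, by (ii). Then the continuation from any $T\ge s$ is unique as well. Conditioning on $\mathcal F_{A_T}$ and using (ii) again, we obtain $X^\pm_T\in U$ a.s.\ on that event.
\hfill$\Box$\bigskip

\noindent{\bf Proof of Theorem \ref{th:int}}

Define a finite positive measure $V$ and a finite signed measure $m$ on $\R^d$ by
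\begin{align*}
V(f)&:=\int_0^\infty e^{-(d+2)t}\,\E\int_{A^-_t}^{A^+_t}f(e^{-t}B_a)\,da\,dt,\\
m(f)&:=\int_0^\infty e^{-d\,t}\,\E\big[f(X^+_t)-f(X^-_t)\big]\,dt .
\end{align*}
It suffices to prove that $V=0$.

We begin with the behavior of $V$ at the boundary. For fixed $t$, the process $a\mapsto e^{-t}B_{e^{2t}a}$ is a Brownian motion from $e^{-t}x$. It stays in $K$ up to time $e^{-2t}A^+_t$. By the cone condition, its exit times from $K$ and from $D$ agree a.s. Hence $V$ has a density, also denoted by $V$, which vanishes outside $D$ and satisfies
\begin{equation}\label{eq:green}
0\le V(y)\le\int_0^\infty e^{-d\,t}\,G_D(e^{-t}x,y)\,dt ,
\end{equation}
where $G_D$ is the Green function of $D$. The segment $[0,x]$ is a compact subset of $D$, and every boundary point is regular. So the right hand side of \eqref{eq:green} tends to $0$ uniformly as $y\to\partial D$.

Next we derive an equation for $V$. Let $f\in C_c^\infty(\R^d)$. Optional sampling gives $V(\Delta f)=m(f)$, that is, $\Delta V=m$. The function
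\[
t\mapsto e^{-(d+2)t}\int_{A^-_t}^{A^+_t}f(e^{-t}B_a)\,da
\]
vanishes at $0$ and at $\infty$. Differentiate it using \eqref{eq:ode}, integrate over $t$, and take expectations. The result is
\[
m(gf)=(d+2)V(f)+V(y\cdot\nabla f).
\]
Therefore, in the sense of distributions,
\begin{equation}\label{eq:pde}
g\,\Delta V+y\cdot\nabla V-2V=0 .
\end{equation}

Since $\Delta V$ is a finite measure, $V\in W^{1,q}_{\rm loc}$ for some $q>1$. The function $1/g$ is locally bounded in $D$. By \eqref{eq:pde}, $V\in W^{1,q}_{\rm loc}(D)$ thus implies $V\in W^{2,q}_{\rm loc}(D)$. Iterating with the Sobolev embedding gives $V\in W^{2,p}_{\rm loc}(D)$ for all $p<\infty$.

On each open set with compact closure in $D$, equation \eqref{eq:pde} is uniformly elliptic, with bounded coefficients and a negative zeroth order coefficient. By the maximum principle for strong solutions (Theorem 9.1 of \citet{GT83}), $V$ is bounded there by its boundary values. Exhausting $D$ and using \eqref{eq:green}, we get $V=0$.

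Hence $\E[A^+_t-A^-_t]=0$ for almost every $t$. By continuity, $A^-=A^+$ a.s.
\hfill$\Box$

\begin{thebibliography}{00}

\bibitem[Athreya et al.(2002)]{ABBP02}
S.~R. Athreya, M.~T. Barlow, R.~F. Bass and E.~A. Perkins.
\newblock Degenerate stochastic differential equations and super-Markov chains.
\newblock \emph{Probab. Theory Related Fields}, 123:484--520, 2002.

\bibitem[Baillon et al.(1995)]{BCGH95}
J.-B. Baillon, Ph. Cl\'ement, A. Greven and F. den Hollander.
\newblock On the attracting orbit of a non-linear transformation arising from renormalization of hierarchically interacting diffusions. Part I: The compact case.
\newblock \emph{Canad. J. Math.}, 47:3--27, 1995.

\bibitem[Br\'ezis and Crandall(1979)]{BC79}
H. Br\'ezis and M.~G. Crandall.
\newblock Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$.
\newblock \emph{J. Math. Pures Appl.}, 58:153--163, 1979.

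\bibitem[Dawson and Greven(1993)]{DG93}
D.~A. Dawson and A. Greven.
\newblock Hierarchical models of interacting diffusions: multiple time scale phenomena, phase transition and pattern of cluster-formation.
\newblock \emph{Probab. Theory Related Fields}, 96:435--473, 1993.

\bibitem[DeBlassie(2004)]{DeB04}
D. DeBlassie.
\newblock Uniqueness for diffusions degenerating at the boundary of a smooth bounded set.
\newblock \emph{Ann. Probab.}, 32:3167--3190, 2004.

\bibitem[den Hollander and Swart(1998)]{HS98}
F. den Hollander and J.~M. Swart.
\newblock Renormalization of hierarchically interacting isotropic diffusions.
\newblock \emph{J. Statist. Phys.}, 93:243--291, 1998.

\bibitem[Epstein and Mazzeo(2013)]{EM13}
C.~L. Epstein and R. Mazzeo.
\newblock \emph{Degenerate Diffusion Operators Arising in Population Biology}.
\newblock Princeton University Press, 2013.

\bibitem[Ethier and Kurtz(1986)]{EK86}
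S.~N. Ethier and T.~G. Kurtz.
\newblock \emph{Markov Processes: Characterization and Convergence}.
\newblock Wiley, 1986.

\bibitem[Gilbarg and Trudinger(1983)]{GT83}
D. Gilbarg and N.~S. Trudinger.
\newblock \emph{Elliptic Partial Differential Equations of Second Order}.
\newblock Second edition, Springer, 1983.

\bibitem[Hartman(1964)]{Har64}
P. Hartman.
\newblock \emph{Ordinary Differential Equations}.
\newblock Wiley, 1964.

\bibitem[Pierre(1982)]{Pie82}
M. Pierre.
\newblock Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure.
\newblock \emph{Nonlinear Anal.}, 6:175--187, 1982.

\bibitem[Rost(1971)]{Ros71}
H. Rost.
\newblock The stopping distributions of a Markov process.
\newblock \emph{Invent. Math.}, 14:1--16, 1971.

\bibitem[Stroock and Varadhan(1979)]{SV79}
D.~W. Stroock and S.~R.~S. Varadhan.
\newblock \emph{Multidimensional Diffusion Processes}.
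\newblock Springer, 1979.

\bibitem[Swart(2002)]{Swa02}
J.~M. Swart.
\newblock Pathwise uniqueness for a SDE with non-Lipschitz coefficients.
\newblock \emph{Stochastic Process. Appl.}, 98:131--149, 2002.

\bibitem[Watanabe and Yamada(1971)]{WY71}
S. Watanabe and T. Yamada.
\newblock On the uniqueness of solutions of stochastic differential equations II.
\newblock \emph{J. Math. Kyoto Univ.}, 11:553--563, 1971.

\bibitem[Yamada and Watanabe(1971)]{YW71}
T. Yamada and S. Watanabe.
\newblock On the uniqueness of solutions of stochastic differential equations.
\newblock \emph{J. Math. Kyoto Univ.}, 11:155--167, 1971.

\end{thebibliography}

\end{document}
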